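\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A direct proof of the orthogonality of the Bethe Ansatz]
{A direct proof of the orthogonality and completeness of the Bethe Ansatz on a \\ hyperoctahedral Weyl alcove}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of van Diejen and Emsiz that the Bethe Ansatz produces an orthogonal eigenbasis for the repulsive Robin Laplacian on a hyperoctahedral Weyl alcove. No lattice model is involved. Poisson summation yields a Parseval identity for the wave functions themselves, from which completeness, orthogonality and Gaudin's norm formula follow together.
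\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Ordering the particles of the Lieb-Liniger Bose gas on the circle \cite{LL} and removing their center of mass turns the Hamiltonian into the Laplacian on a simplex, the Weyl alcove of the symmetric group, with Robin conditions on the faces. For repulsive coupling the Bethe Ansatz supplies a family of eigenfunctions, whose wave vectors minimize the convex functions of Yang and Yang \cite{YY}. Two questions then remain. Green's formula does not say whether two of these eigenfunctions with the same energy are orthogonal, and the Ansatz does not say whether any eigenfunction has been missed. Dorlas \cite{Do} answered the first question by means of the commuting transfer operators of a lattice model, and the second by deforming the coupling to the Neumann case.

This note concerns the corresponding problem for the group $W$ of signed permutations of the coordinates of $\mathbb{R}^n$, which goes back to Gaudin \cite{G1}. One seeks the solutions of
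\begin{subequations}
\begin{equation}\label{LEP}
-\Delta\psi=E\psi\quad\text{on}\quad
\A=\{x\in\mathbb{R}^n\mid \tfrac12>x_1>\cdots>x_n>0\}
\end{equation}
for which
\begin{equation}\label{BC1}
(\partial_{x_j}-\partial_{x_{j+1}}-g)\psi\big|_{x_j=x_{j+1}}=0\qquad(1\leq j<n)
\end{equation}
and
\begin{equation}\label{BC2}
(\partial_{x_1}+g_+)\psi\big|_{x_1=\frac12}=0,\qquad
(\partial_{x_n}-g_-)\psi\big|_{x_n=0}=0.
\end{equation}
\end{subequations}
Throughout we assume that $g,g_+,g_->0$.

Van Diejen and Emsiz proved that the Bethe Ansatz solutions of this problem form an orthogonal basis of $L^2(\A)$ \cite[Thm.~2.1]{DE1}. They diagonalized an open $q$-boson chain by the algebraic Bethe Ansatz, identified its eigenfunctions with hyperoctahedral Hall-Littlewood polynomials, and took a continuum limit. For completeness they appealed to the deformation argument of \cite{Do,E}. Recently van Diejen \cite{D1,D2} replaced the algebraic Bethe Ansatz by Poisson summation along the Bethe map, i.e.\ the gradient of the Yang-Yang function. In \cite{D2} the summation is performed for the lattice model, and the surviving terms are evaluated by Macdonald's orthogonality relations and the $q$-binomial theorem. A continuum limit then gives the orthogonality on $\A$ along with a norm formula of Gaudin-Korepin type \cite{G3,K}, and completeness is proved separately. The parallel treatment of reduced root systems in \cite{DE2} also passes through a lattice model and a continuum limit, and takes completeness from \cite{E}.

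Below the lattice model, the orthogonal polynomials, the continuum limit and the separate completeness proof are all dispensed with. We apply Poisson summation directly on $\A$, to the Bethe coefficients of a test function supported away from the walls. Every term but one vanishes, for a simple geometric reason, and what remains is a Parseval identity. This identity gives completeness at once. It also gives orthogonality and the norms, because linearly independent vectors in a finite-dimensional eigenspace can satisfy a Parseval identity only if they are orthonormal. Beyond calculus, the proof uses only Plancherel's theorem on $\mathbb{R}^n$ and the uniqueness theorem for Fourier series.

The results themselves are known, and two of the ingredients have a history. Poisson summation along the Bethe map is the method of \cite{D1,D2,DE2}; for earlier uses in physics see \cite{KW} and the references in \cite[Sec.~1]{D1}. The vanishing of the unwanted terms rests on the half-plane analyticity of the repulsive scattering factor, which also underlies the completeness proofs in infinite volume \cite{G2,HO}. The contribution of this note is to run that mechanism over all alcoves of the affine Weyl group (Proposition~\ref{isometry:prp}) and to draw the whole theorem from it. The lattice results of \cite{D1,D2,DE1,DE2} and the second-order boundary conditions of \cite{D2} are not treated here.

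Section~\ref{sec2} states the theorem. Section~\ref{sec3} rederives the classical facts about the Bethe Ansatz in a convenient notation. The Parseval identity is proved in Section~\ref{sec4}, and the theorem is deduced from it in Section~\ref{sec5}. Section~\ref{sec6} lists the changes needed for the alcove of any reduced root system.

\section{Main result}\label{sec2}
Let $e_1,\ldots,e_n$ be the standard basis of $\mathbb{R}^n$ and $\ip{\cdot}{\cdot}$ the standard inner product. The letter $a$ will always run over the triples $a=(\alpha_a,g_a,d_a)$ in the list
\begin{equation}\label{triples}
\begin{gathered}
(e_j\pm e_k,\,g,\,0)\qquad(1\leq j<k\leq n),\\
(e_j,\,g_-,\,0),\quad (e_j,\,g_+,\,\tfrac12)\qquad(1\leq j\leq n).
\end{gathered}
\end{equation}
The triple $a$ stands for the parallel hyperplanes $\ip{\alpha_a}{x}\in d_a+\mathbb{Z}$, which carry the coupling $g_a$. For $\xi$ in the chamber
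\[
\mathcal{C}=\{\xi\in\mathbb{R}^n\mid\ip{\alpha_a}{\xi}>0\ \text{for all}\ a\}
=\{\xi\in\mathbb{R}^n\mid \xi_1>\cdots>\xi_n>0\},
\]
the Bethe Ansatz wave function is
\begin{equation}\label{psi}
\psi(\xi,x)=\sum_{w\in W}C(w\xi)e^{i\ip{w\xi}{x}},\qquad
C(\xi)=\prod_{a:\,d_a=0}\frac{\ip{\alpha_a}{\xi}-ig_a}{\ip{\alpha_a}{\xi}}.
\end{equation}
Put $\rho=(n,n-1,\ldots,1)$ and $\Lambda=\{\lambda\in\mathbb{Z}^n\mid\lambda_1\geq\cdots\geq\lambda_n\geq0\}$. For $\lambda\in\Lambda$, the spectral point $\xi_\lambda$ is the minimizer of the Yang-Yang function
\begin{equation}\label{morse}
V_\lambda(\xi)=\tfrac12|\xi|^2-2\pi\ip{\rho+\lambda}{\xi}
+2\sum_a\int_0^{\ip{\alpha_a}{\xi}}\arctan\Bigl(\frac{t}{g_a}\Bigr)\dd t.
\end{equation}
It exists, is unique, and lies in $\mathcal{C}$ (Lemma~\ref{bethe-map:lem}). The Hessian of $V_\lambda$ is
\begin{equation}\label{hessian}
H(\xi)=I+\sum_a\frac{2g_a}{g_a^2+\ip{\alpha_a}{\xi}^2}\,\alpha_a\alpha_a^{T}\;\geq\; I.
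\end{equation}
Written out in coordinates, these are the definitions of \cite[Sec.~2]{DE1}.

\begin{theorem}[Orthogonality and Completeness]\label{main:thm}
Let $g,g_+,g_->0$. The functions $\psi(\xi_\lambda,\cdot)$, $\lambda\in\Lambda$, form an orthogonal basis of $L^2(\A,\dd x)$, and
\begin{equation}\label{norms}
\int_\A|\psi(\xi_\lambda,x)|^2\,\dd x=|C(\xi_\lambda)|^2\det H(\xi_\lambda).
\end{equation}
\end{theorem}

The first assertion is \cite[Thm.~2.1]{DE1}. The norm formula, which comes out of our proof at no extra cost, is due to van Diejen \cite[Cor.~4.4]{D2}. As in \cite{DE1}, the theorem determines the spectrum.

\begin{corollary}[Spectrum]\label{spectrum:cor}
On the smooth functions on $\overline{\A}$ that satisfy \eqref{BC1} and \eqref{BC2}, the operator $-\Delta$ is essentially self-adjoint in $L^2(\A,\dd x)$. The spectrum of its closure is discrete and unbounded, and consists of the positive eigenvalues $|\xi_\lambda|^2$, $\lambda\in\Lambda$.
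\end{corollary}

\section{Bethe Ansatz eigenfunctions}\label{sec3}
In this section we write $\psi(\xi,x)$ as an alternating sum of pure phases. Lemma~\ref{bethe-map:lem} and Proposition~\ref{eigen:prp} are classical (cf.\ \cite{YY,G1,EOS,BDM}); their proofs are included to keep the note self-contained.

\subsection{Bethe map}
We have $\nabla V_\lambda=F-2\pi(\rho+\lambda)$, where
\begin{equation}\label{F}
F(\xi):=\xi+2\sum_a\theta_a(\xi)\alpha_a,\qquad
\theta_a(\xi):=\arctan\Bigl(\frac{\ip{\alpha_a}{\xi}}{g_a}\Bigr).
\end{equation}
The Jacobian matrix of $F$ is $H$, and $F(\xi)-\xi$ is bounded. The group $W$ permutes the triples \eqref{triples} up to the sign of $\alpha_a$, and $\theta_a\alpha_a$ does not depend on this sign. Hence $F(w\xi)=wF(\xi)$ and $\det H(w\xi)=\det H(\xi)$ for $w\in W$.

\begin{lemma}\label{bethe-map:lem}
The map $F$ is a diffeomorphism of $\mathbb{R}^n$. For $\lambda\in\Lambda$, the unique minimizer of $V_\lambda$ is $\xi_\lambda=F^{-1}(2\pi(\rho+\lambda))$, and $\xi_\lambda\in\mathcal{C}$.
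\end{lemma}
\begin{proof}
By \eqref{hessian}, the function $V_\lambda$ is strictly convex and tends to $+\infty$ at infinity, for every $\lambda\in\mathbb{R}^n$. So it has exactly one critical point, which is its minimizer. Thus $F$ is bijective, and it is a diffeomorphism because $\det H\geq1$.

Now let $\xi=\xi_\lambda$ with $\lambda\in\Lambda$, and let $r\in W$ be the reflection in $\alpha_a^\perp$. Since $\ip{\alpha_a}{F(\xi)}>0$, we have $F(r\xi)=rF(\xi)\neq F(\xi)$, so $r\xi\neq\xi$. Strict convexity gives
\[
0<\ip{F(\xi)-F(r\xi)}{\xi-r\xi}=4|\alpha_a|^{-2}\ip{\alpha_a}{F(\xi)}\ip{\alpha_a}{\xi},
\]
whence $\ip{\alpha_a}{\xi}>0$.
\end{proof}

\subsection{Dressed plane waves}
The open set
\[
X:=\{x\in\mathbb{R}^n\mid\ip{\alpha_a}{x}\notin d_a+\mathbb{Z}\ \text{for all}\ a\}
\]
contains $\A$ and is invariant under $W$ and under translations by $\mathbb{Z}^n$. We record the position of $x$ among the hyperplanes of the triple $a$ by the step function
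\[
N_a(x):=\lfloor\ip{\alpha_a}{x}+d_a\rfloor+\lceil\ip{\alpha_a}{x}-d_a\rceil .
\]
As a function of $\ip{\alpha_a}{x}$ it is odd, it increases by $2$ across each point of $d_a+\mathbb{Z}$, and it is constant in between. On $\A$ it equals $1$ if $d_a=0$, and $0$ if $d_a=\frac12$. Define the dressed plane wave
\begin{equation}\label{chi}
\chi(\xi,x):=\exp\Bigl(i\ip{\xi}{x}+i\sum_aN_a(x)\theta_a(\xi)\Bigr)\qquad(\xi\in\mathbb{R}^n,\ x\in X).
\end{equation}
(With sign functions in place of the $N_a$, such phases are familiar from the Bose gas on the line \cite{G3}.) The product $N_a\theta_a$ does not depend on the sign of $\alpha_a$, and $N_a(x+k)=N_a(x)+2\ip{\alpha_a}{k}$ for $k\in\mathbb{Z}^n$. Therefore
\begin{equation}\label{symmetry}
\chi(w\xi,wx)=\chi(\xi,x),\qquad
\chi(\xi,x+k)=e^{i\ip{k}{F(\xi)}}\chi(\xi,x)
\end{equation}
for $w\in W$ and $k\in\mathbb{Z}^n$. Set
\begin{equation}\label{phi}
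\phi(\xi,x):=\sum_{w\in W}\det(w)\chi(w\xi,x)=\sum_{w\in W}\det(w)\chi(\xi,wx).
\end{equation}
Then
\begin{equation}\label{psi-phi}
\psi(\xi,x)=(-i)^{n^2}|C(\xi)|\,\phi(\xi,x)\qquad(\xi\in\mathcal{C},\ x\in\A).
\end{equation}
Indeed, each of the $n^2$ numerators in $C(\xi)$ equals $-ie^{i\theta_a(\xi)}$ times its modulus, the product of the denominators has sign $\det(w)$ on $w\mathcal{C}$, and $|C(w\xi)|=|C(\xi)|$.

\subsection{Boundary conditions}
\begin{proposition}[Bethe Ansatz Eigenfunctions]\label{eigen:prp}
For $\lambda\in\Lambda$, the function $\psi(\xi_\lambda,\cdot)$ solves \eqref{LEP}--\eqref{BC2} with $E=|\xi_\lambda|^2$.
\end{proposition}
\begin{proof}
Only the boundary conditions need checking. A given wall of $\A$ lies in a hyperplane of exactly one triple $a$. The condition on this wall reads $(\partial_\nu-g_a)\psi=0$, where $\nu=\pm\alpha_a$ points into $\A$. The reflection in the wall has the form $rx=r_0x+k$, with $r_0\in W$ a reflection and $k\in\{0,e_1\}$.

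For $\eta\in W\xi_\lambda$ we have $F(\eta)\in2\pi\mathbb{Z}^n$, so \eqref{symmetry} gives $\chi(r_0\eta,x)=\chi(\eta,r_0x)=\chi(\eta,rx)$. Pairing $w$ with $r_0w$ in the first sum of \eqref{phi} thus writes $\phi(\xi_\lambda,x)$ as a signed sum of differences $\chi(\eta,x)-\chi(\eta,rx)$. On crossing the wall from $\A$ to $r\A$, the only step function that changes is $N_a$, and $N_a\theta_a(\eta)$ changes by $-2\arctan(t/g_a)$, where $t=\ip{\nu}{\eta}$. On $\A$, each difference is therefore a constant multiple of
\[
(g_a+it)e^{i\ip{\eta}{x}}-(g_a-it)e^{i\ip{\eta}{rx}}.
\]
Applying $\partial_\nu-g_a$ and setting $rx=x$ gives $e^{i\ip{\eta}{x}}$ times
\[
(g_a+it)(it-g_a)+(g_a-it)(it+g_a)=0.\qedhere
\]
\end{proof}

\section{Parseval identity}\label{sec4}
In this section we show that the dressed plane waves obey the same Plancherel formula as the ordinary ones, and we convert this formula into a sum over the spectral points.

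\subsection{Continuous and discrete transforms}
For $f\in C_c^\infty(X)$ put
\[
\hat f(\xi):=\int_{\mathbb{R}^n}f(x)e^{i\ip{\xi}{x}}\dd x,\qquad
(Uf)(\xi):=\int_{X}f(x)\chi(\xi,x)\,\dd x.
\]
The support of $f$ meets finitely many connected components of $X$, and on each of them all $N_a$ are constant. So $Uf$ is a finite sum of Schwartz functions multiplied by continuous phases. In particular it is continuous and decays faster than any power of $|\xi|$.

\begin{proposition}[Plancherel Formula]\label{isometry:prp}
For $f,h\in C_c^\infty(X)$,
\begin{equation}\label{isometry}
\int_{\mathbb{R}^n}Uf\,\overline{Uh}\,\dd\xi=(2\pi)^n\int_{\mathbb{R}^n}f\,\overline{h}\,\dd x.
\end{equation}
\end{proposition}

Write $(f,h)=\int_\A f\overline{h}\,\dd x$ and $\|f\|^2=(f,f)$, and let
\begin{equation}\label{u}
u_\lambda(x):=\frac{\phi(\xi_\lambda,x)}{\sqrt{\det H(\xi_\lambda)}}\qquad(\lambda\in\Lambda,\ x\in\A).
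\end{equation}

\begin{proposition}[Parseval Identity]\label{parseval:prp}
For every $f\in L^2(\A,\dd x)$,
\begin{equation}\label{parseval}
\sum_{\lambda\in\Lambda}|(f,u_\lambda)|^2=\|f\|^2.
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{isometry:prp}}
We may assume that $f$ and $h$ are supported in single components $B$ and $B'$ of $X$. Then
\[
Uf\,\overline{Uh}=\hat f\,\overline{\hat h}\,\prod_ae^{2i\ell_a\theta_a},\qquad
\ell_a:=\tfrac12\bigl(N_a(B)-N_a(B')\bigr)\in\mathbb{Z}.
\]
If $B=B'$, then \eqref{isometry} is Plancherel's theorem. So let $B\neq B'$; we must show that the left side of \eqref{isometry} vanishes.

List each pair $(\operatorname{sign}(\ell_a)\alpha_a,\,g_a)$ exactly $|\ell_a|$ times, and call the resulting list $(\beta_1,\gamma_1),\ldots,(\beta_L,\gamma_L)$. Since $N_a(x)$ is a nondecreasing function of $\ip{\alpha_a}{x}$,
\begin{equation}\label{sign}
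\ip{\beta_l}{x-y}>0\qquad(x\in B,\ y\in B',\ 1\leq l\leq L).
\end{equation}
For $\gamma>0$, the scattering factor is the Fourier transform of a finite signed measure $m_\gamma$ on $[0,\infty)$:
\begin{equation}\label{scattering}
e^{2i\arctan(t/\gamma)}=\frac{\gamma+it}{\gamma-it}
=-1+2\gamma\int_0^\infty e^{-\gamma s}e^{ist}\dd s
=:\int_{[0,\infty)}e^{ist}\,\dd m_\gamma(s).
\end{equation}
With $m:=m_{\gamma_1}\otimes\cdots\otimes m_{\gamma_L}$ and $z(s):=s_1\beta_1+\cdots+s_L\beta_L$, it follows that
\[
\prod_ae^{2i\ell_a\theta_a(\xi)}=\int_{[0,\infty)^L}e^{i\ip{\xi}{z(s)}}\dd m(s).
\]
The theorems of Fubini and Plancherel now give
\[
\int_{\mathbb{R}^n}Uf\,\overline{Uh}\,\dd\xi
=(2\pi)^n\int_{[0,\infty)^L}\int_{\mathbb{R}^n}f(x)\,\overline{h(x+z(s))}\,\dd x\,\dd m(s).
\]
The integrand on the right is identically zero. For if $x\in B$ and $y=x+z(s)\in B'$, then $x\neq y$, whereas \eqref{sign} yields
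\[
|y-x|^2=\ip{z(s)}{y-x}=-\sum_{l=1}^Ls_l\ip{\beta_l}{x-y}\leq0.
\]
This proves Proposition~\ref{isometry:prp}.\qed

\subsection{Proof of Proposition \ref{parseval:prp}}\label{parseval:proof}
First let $f\in C_c^\infty(\A)$, extended by zero, and put
\[
h(x):=\sum_{w\in W}\det(w)\overline{f(w^{-1}x)}.
\]
Then $h\in C_c^\infty(X)$, and $(Uh)(\xi)=(\phi(\xi,\cdot),f)$ by \eqref{phi}. By \eqref{symmetry}, the transform of $h(\cdot-k)$ is $e^{i\ip{k}{F}}Uh$ for $k\in\mathbb{Z}^n$. The sets $w\A$ are disjoint and lie in the cube $(-\frac12,\frac12)^n$, so all the sets $w\A+k$ are disjoint. Proposition~\ref{isometry:prp}, applied to $h(\cdot-k)$ and $h$, therefore gives
\[
\int_{\mathbb{R}^n}|Uh(\xi)|^2e^{i\ip{k}{F(\xi)}}\dd\xi=(2\pi)^n|W|\,\|f\|^2\delta_{k,0}\qquad(k\in\mathbb{Z}^n).
\]
After the substitution $F(\xi)=2\pi p$ this becomes
\begin{equation}\label{coefficients}
\int_{\mathbb{R}^n}G(p)e^{2\pi i\ip{k}{p}}\dd p=|W|\,\|f\|^2\delta_{k,0},\qquad
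G(p):=\frac{|Uh(\xi)|^2}{\det H(\xi)}\bigg|_{\xi=F^{-1}(2\pi p)}.
\end{equation}

The function $G$ is continuous. It decays faster than any power of $|p|$, because $\det H\geq1$ and $2\pi p-\xi$ is bounded. Its periodization $\sum_{q\in\mathbb{Z}^n}G(p+q)$ is thus continuous, and by \eqref{coefficients} it has the same Fourier coefficients as the constant $|W|\,\|f\|^2$. So it equals this constant, and at $p=0$ we get
\begin{equation}\label{poisson}
\sum_{q\in\mathbb{Z}^n}G(q)=|W|\,\|f\|^2.
\end{equation}
Since $Uh(w\xi)=\det(w)Uh(\xi)$ and $F$ commutes with $W$, the function $G$ is $W$-invariant and vanishes at every point fixed by a reflection in $W$. The other points of $\mathbb{Z}^n$ are the $w(\rho+\lambda)$ with $w\in W$ and $\lambda\in\Lambda$, each occurring once. As $G(\rho+\lambda)=|(f,u_\lambda)|^2$, dividing \eqref{poisson} by $|W|$ gives \eqref{parseval}.

We have shown that $f\mapsto((f,u_\lambda))_{\lambda\in\Lambda}$ is an isometry from the dense subspace $C_c^\infty(\A)$ into $\ell^2(\Lambda)$. It extends to an isometry on $L^2(\A,\dd x)$, whose coordinates are still $(f,u_\lambda)$ by continuity.\qed

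\section{Orthogonality and completeness}\label{sec5}
In this section we deduce the statements of Section~\ref{sec2}.

\subsection{Proof of Theorem \ref{main:thm}}\label{main:proof}
By \eqref{psi-phi} and \eqref{u}, the theorem says that the $u_\lambda$ form an orthonormal basis. They are complete, since by \eqref{parseval} a function orthogonal to all of them has norm zero.

Fix $\lambda\in\Lambda$. The set $M:=\{\mu\in\Lambda\mid|\xi_\mu|=|\xi_\lambda|\}$ is finite, because $\xi_\mu-2\pi(\rho+\mu)$ is bounded. Each $u_\mu$ is a finite sum of exponentials, and by Proposition~\ref{eigen:prp} all of them satisfy the same real Robin conditions. Green's formula on the simplex $\A$ therefore gives
\[
(|\xi_\lambda|^2-|\xi_\mu|^2)(u_\lambda,u_\mu)=(u_\lambda,\Delta u_\mu)-(\Delta u_\lambda,u_\mu)=0,
\]
so $(u_\lambda,u_\mu)=0$ for $\mu\notin M$. Polarizing \eqref{parseval}, we find that $(u_\lambda,f)=\sum_{\mu\in M}(u_\lambda,u_\mu)(u_\mu,f)$ for all $f\in L^2(\A,\dd x)$. In other words,
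\begin{equation}\label{reproducing}
u_\lambda=\sum_{\mu\in M}(u_\lambda,u_\mu)\,u_\mu .
\end{equation}

The $\xi_\mu$ are distinct points of $\mathcal{C}$, so the wave vectors $w\xi_\mu$ with $(w,\mu)\in W\times M$ are all distinct. Exponentials with distinct wave vectors are linearly independent on any nonempty open set, and $u_\mu$ is a combination of the $e^{i\ip{w\xi_\mu}{x}}$ with nonzero coefficients. Hence the $u_\mu$, $\mu\in M$, are linearly independent. Comparing coefficients in \eqref{reproducing} gives $(u_\lambda,u_\mu)=\delta_{\lambda,\mu}$.\qed

\subsection{Proof of Corollary \ref{spectrum:cor}}
The operator is symmetric by Green's formula, and its domain contains the orthonormal eigenbasis $(u_\lambda)_{\lambda\in\Lambda}$. So the ranges of $-\Delta\pm i$ are dense, and the closure is the self-adjoint operator that is diagonal in this basis. The eigenvalues $|\xi_\lambda|^2$ are positive since $\xi_\lambda\in\mathcal{C}$, and they tend to infinity since $\xi_\lambda-2\pi(\rho+\lambda)$ is bounded.\qed

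\begin{remark}
On the lattice, the sites on the walls carry positive weight, and the nontrivial Poisson terms that they produce have to be evaluated \cite{D1,D2,DE2}. In the continuum the walls are a null set, so test functions can avoid them and no such terms arise. On the other hand, the lattice proofs pass from the Parseval identity to orthogonality by transposing a square matrix. Equation \eqref{reproducing}, a standard device from the theory of tight frames, takes the place of that step.
\end{remark}

\section{Orthogonality of the Bethe Ansatz on general Weyl alcoves}\label{sec6}
The same proof covers the other Weyl alcoves, the exceptional ones included. Let $R\subset\mathbb{R}^n$ be an irreducible reduced crystallographic root system of rank $n$, with positive roots $R_+$, coroot lattice $Q^\vee$ and weight lattice $P$. In this section $W$ denotes its Weyl group, $\Lambda$ the set of dominant weights, $\rho$ the half sum of the positive roots, and
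\[
\A=\{x\in\mathbb{R}^n\mid0<\ip{\alpha}{x}<1\ \text{for all}\ \alpha\in R_+\}.
\]
Given $W$-invariant couplings $g_\alpha>0$, replace the list \eqref{triples} by
\[
(\alpha,\ \tfrac12|\alpha|^2g_\alpha,\ 0)\qquad(\alpha\in R_+),
\]
and define $\psi$, $C$, $\xi_\lambda$ and $H$ by \eqref{psi}--\eqref{hessian}. This agrees with the conventions of \cite[Sec.~13]{DE1}. The next statement combines \cite[Thm.~1]{E} and \cite[Thm.~2.2]{DE2}.

\begin{theorem}[General Weyl Alcoves]\label{general:thm}
The functions $\psi(\xi_\lambda,\cdot)$, $\lambda\in\Lambda$, form an orthogonal basis of $L^2(\A,\dd x)$. Their squared norms are $v\,|C(\xi_\lambda)|^2\det H(\xi_\lambda)$, where $v=\operatorname{vol}(\mathbb{R}^n/Q^\vee)$.
\end{theorem}
\begin{proof}
In Sections~\ref{sec3}--\ref{sec5}, let the translations $k$ run over $Q^\vee$ and the points $q$ over the dual lattice $P$. Thus $F(\eta)\in2\pi P$ in the proof of Proposition~\ref{eigen:prp}. Replace the exponent $n^2$ in \eqref{psi-phi} by $|R_+|$. The geometric facts that were used all hold for $R$ \cite[Chs.~V, VI]{B}:
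\begin{itemize}
\item[i)] $W$ permutes $R_+$ up to sign, the product $\prod_{\alpha\in R_+}\ip{\alpha}{\xi}$ is anti-invariant, and $\ip{\alpha}{k}\in\mathbb{Z}$ for $\alpha\in R$ and $k\in Q^\vee$;
\item[ii)] the reflection $r$ in a wall of $\A$ belongs to $W\ltimes Q^\vee$, and that wall spans the only hyperplane $\ip{\alpha}{x}\in\mathbb{Z}$ separating $\A$ from $r\A$;
\item[iii)] the alcoves $w\A+k$, with $w\in W$ and $k\in Q^\vee$, are disjoint;
\item[iv)] the points of $P$ fixed by no reflection in $W$ are the $w(\rho+\lambda)$ with $w\in W$ and $\lambda\in\Lambda$, each occurring once.
\end{itemize}
The only other change is in Section~\ref{parseval:proof}, where the Fourier coefficients of the periodization of $G$ acquire the factor $1/\operatorname{vol}(\mathbb{R}^n/P)=v$. So \eqref{parseval} holds for the functions $v^{-1/2}u_\lambda$, and Section~\ref{main:proof} shows that these form an orthonormal basis.
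\end{proof}

\end{document}
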